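# Stability region of radial soliton pairs in mutually repulsive two-component Bose-Einstein condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study radial nodeless soliton pairs in a harmonically trapped two-dimensional mixture with attraction within each component and repulsion between the components. For every strength of the repulsion, we determine the stability region at large distances in the plane of chemical potentials $(\mu_1,\mu_2)$. It consists of two infinite tongues, each bounded on one side by a bifurcation curve. For $\mu_1\le\mu_2$ the other boundary is $|\mu_1|\sim C_0a^2|\mu_2|e^{K\mu_2^2}$, where $K\approx20.2$ and $C_0$ are universal and $a$ is a scattering length. Inside the tongues there is exactly one stable pair. It is orbitally stable, and both components are subcritical. In particular, stability returns as one component approaches collapse.

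## I. Introduction

A harmonic trap can stabilize a self-attractive planar condensate whose number of atoms is below the Townes value $N_{\rm cr}$. If two such condensates repel each other, they can also lower their energy by moving apart. The stability of a concentric pair is then decided by the competition between repulsion and confinement.

Without a trap, such pairs were found to be unstable [1]. Yakimenko, Shchebetovska, Vilchinskii and Weyrauch [2] added the trap and computed stability regions for two values of the repulsion. They identified the dipole mode as the most dangerous one and observed that pairs with an overcritical component are unstable. Along a line of fixed $\mu_2$ they found one threshold in $\mu_1$, below which the pair is unstable.

Rigorous work has mainly treated energy minimizers. Noris, Tavares and Verzini constructed stable waves with small masses [3]. Guo, Zeng and Zhou proved that minimizers exist exactly when both components are subcritical, and studied their concentration near the threshold [4]. These results do not locate the stability region of the radial pairs. For a single component, stability at every chemical potential was proved recently by Bai [5].

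Here we find the stability region outside a bounded set, for every repulsive coupling and with an asymptotically exact boundary. The result covers all radial nodeless pairs, whether or not they minimize the energy, and allows arbitrary perturbations. To our knowledge, neither the boundary law nor the return of stability was known. The mechanism is that a narrow core makes a hole in the other component, and in two dimensions the energy of this hole decreases as the inverse logarithm of the ratio of the widths.

Three classical ideas enter the proof: Hersch's test functions [6], the factorization of a zero-energy scattering solution used for dilute gases [7], and the exact dipole and breathing modes of a harmonic trap [8].

## II. Model

We use the dimensionless equations of Ref. [2],
$$
i\partial_t\Psi_j+\left(\Delta-r^2+|\Psi_j|^2+\sigma|\Psi_{3-j}|^2\right)\Psi_j=0,\qquad j=1,2,\tag{1}
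$$
with fixed $\sigma=-\beta<0$. The energy space is $\Sigma=\{f\in H^1(\mathbb R^2):rf\in L^2\}$. Integrals are over $\mathbb R^2$ unless a one-dimensional differential is written.

A *pair* is a solution $\Psi_1=u(r)e^{-i\mu_1t}$, $\Psi_2=v(r)e^{-i\mu_2t}$ with positive $u,v\in\Sigma$. It satisfies
$$
-\Delta u+(r^2+\beta v^2-u^2)u=\mu_1u,\qquad -\Delta v+(r^2+\beta u^2-v^2)v=\mu_2v.\tag{2}
$$
The numbers of atoms are $N_1=\int u^2$ and $N_2=\int v^2$.

The real part $X=(\phi,\psi)$ of a small perturbation obeys $\partial_t^2X=-\mathcal H_-\mathcal HX$, where
$$
\mathcal H=\begin{pmatrix}-\Delta+r^2-\mu_1+\beta v^2-3u^2&2\beta uv\\2\beta uv&-\Delta+r^2-\mu_2+\beta u^2-3v^2\end{pmatrix}.
$$
The diagonal operator $\mathcal H_-\ge0$ is formed by the two Schrödinger operators in (2), and its kernel is spanned by $(u,0)$ and $(0,v)$. Write $H(X,Y)=\langle\mathcal HX,Y\rangle$, $H(X)=H(X,X)$, and $T=\{\phi\perp u,\ \psi\perp v\}$.

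We call a pair *stable* if it has no exponentially growing linear mode. By the Vakhitov-Kolokolov argument [9], this is equivalent to $H\ge0$ on $T$. Indeed, the squared growth rates of nonstationary modes are the critical values of $-H(X)/\langle\mathcal H_-^{-1}X,X\rangle$ on $T$, and a positive supremum is attained by compactness. If $H>0$ on $T\setminus\{0\}$, the pair is orbitally stable in $\Sigma^2$ modulo the two phases [10].

We need two sets of known facts about a single component. Put $\Lambda f=f+rf'$.

**(F1)** [11,12] The Townes soliton $Q$ is the unique positive radial $H^1$ solution of $-\Delta Q+Q=Q^3$. It decays exponentially, and $N_{\rm cr}=\int Q^2=\int|\nabla Q|^2=\frac12\int Q^4$. The operator $\mathcal H_Q=-\Delta+1-3Q^2$ has kernel ${\rm span}\{\partial_1Q,\partial_2Q\}$, and $\mathcal H_Q\Lambda Q=-2Q$. Its form is nonnegative on $Q^\perp$ and vanishes there only on ${\rm span}\{\Lambda Q,\partial_1Q,\partial_2Q\}$.

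**(F2)** [5,13] The equation $-\Delta V+r^2V-V^3=\mu V$ has a positive solution $V_\mu\in\Sigma$ exactly when $\mu<2$. This solution is unique and radially decreasing. Its mass is below $N_{\rm cr}$ and has negative derivative in $\mu$. On radial functions the linearized operator is invertible and has one negative eigenvalue.

By (F2), the linearized form is positive on $V_\mu^\perp$. For radial functions this is the slope criterion [9,10]. For higher harmonics it follows because $-V_\mu'$ is a positive strict supersolution in the dipole sector.

Set $Q_0=Q(0)$ and
$$
D=Q_0^2(Q_0^2-1),\qquad K=\frac{4\pi D}{N_{\rm cr}}.
$$
The standard values $Q_0\approx2.206$ and $N_{\rm cr}\approx11.70$ give $K\approx20.2$. Let $a=a(\sigma)>0$ be the scattering length of the potential $\beta Q^2$. It is defined by requiring that the regular radial solution of $\Delta W_0=\beta Q^2W_0$ behave as ${\rm const}\cdot\ln(r/a)+o(1)$ at infinity. Define
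$$
m=\max(1,-\mu_2),\qquad \Phi(\mu_2)=C_0\,a^2\,m\,e^{Km^2}.\tag{3}
$$
The number $C_0>0$ depends only on $Q$ and is given in (22). Finally, for $\mu_1<2$ let $\mu_b(\mu_1)>2$ be the lowest eigenvalue of $-\Delta+r^2+\beta V_{\mu_1}^2$.

By symmetry we may assume $\mu_1\le\mu_2$.

**Theorem.** *For every $\sigma<0$ and $0<\delta<1$ there is $B$ such that the following holds whenever $\mu_1\le\mu_2$ and $|\mu_1|+|\mu_2|\ge B$.*

1. *Let $-\mu_1\ge(1+\delta)\Phi(\mu_2)$. If $\mu_2<\mu_b(\mu_1)$, there is exactly one stable pair, and it is orbitally stable. If $\mu_2\ge\mu_b(\mu_1)$, there is no stable pair.*
2. *If $-\mu_1\le(1-\delta)\Phi(\mu_2)$, every pair has an exponentially growing mode.*
3. *Every stable pair has $N_1<N_{\rm cr}$ and $N_2<N_{\rm cr}$.*

We argue along sequences of pairs, passing to subsequences without comment. The positive constants $C,c$ are uniform along each sequence.

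## III. Stationary solutions

### A. Stable pairs have a narrow core

**Lemma 1.** *A stable pair satisfies $N_j\le8\pi/\sqrt3$ and $\mu_j\le\bar\mu:=2+8\beta/\sqrt3$.*

*Proof.* By (2), $H(uf,0)=\int u^2|\nabla f|^2-2\int u^4f^2$. Following Hersch [6], take the unit vector field
$$
(f_1,f_2,f_3)=\frac{(2sx_1,\,2sx_2,\,s^2-r^2)}{s^2+r^2},
$$
and choose $s>0$ so that $\int u^2f_3=0$. Then each $(uf_i,0)$ lies in $T$. Summing the three inequalities gives $\int u^4\le\int u^2\,4s^2(s^2+r^2)^{-2}$, hence $\|u^2\|_2\le4\sqrt{\pi/3}/s$. Therefore
$$
N_1=2\int\frac{s^2u^2}{s^2+r^2}\le2\sqrt\pi\,s\,\|u^2\|_2\le\frac{8\pi}{\sqrt3}.
$$
Since $v>0$, $\mu_2$ is the lowest eigenvalue of $-\Delta+r^2+\beta u^2-v^2$. The oscillator ground state as trial function gives $\mu_2\le2+\beta N_1/\pi$. Now exchange the components. ∎

We use two elementary estimates. Evaluating (2) at the maxima gives $\|u\|_\infty^2\ge-\mu_1$ and $\|v\|_\infty^2\ge-\mu_2$. Also, a radial $f\ge0$ with $-\Delta f\le Cf$ satisfies
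$$
f(x)^2\le C\int_{B(x,1)}f^2\le\frac{C\|f\|_2^2}{1+|x|}.\tag{4}
$$

**Lemma 2.** *Consider stable pairs with $\mu_1\le\mu_2$ and $A=\max(\|u\|_\infty,\|v\|_\infty)\to\infty$. Then*
$$
k^2:=-\mu_1/m\to\infty,\qquad\|v\|_\infty^2\le Cm.
$$
*Moreover, $U(y)=|\mu_1|^{-1/2}u(|\mu_1|^{-1/2}y)$ converges uniformly to $Q$, with $U\le Ce^{-y/2}$ and $|U'|\le Ce^{-y/3}$.*

*Proof.* By Lemma 1, (4) and elliptic estimates, $A^{-1}(u,v)(x/A)$ converges uniformly and in $C^2_{\rm loc}$ to a nonzero limit $(u_*,v_*)\in H^2\times H^2$. The limit solves (2) without the trap, with $\mu_j$ replaced by $-a_j$, where $1\ge a_1\ge a_2\ge0$.

Suppose both components of the limit are nonzero, hence positive. The limiting form $H_*$ is nonnegative on all perturbations proportional to $\cos\theta$. Translation invariance gives $H_*(u_*'\cos\theta,v_*'\cos\theta)=0$. Thus
$$
H_*(|u_*'|\cos\theta,-|v_*'|\cos\theta)=-2\beta\int u_*v_*\left(|u_*'v_*'|+u_*'v_*'\right)\le0.\tag{5}
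$$
Equality must hold, so this test vector solves the linearized equations. The first equation reads
$$
(-\Delta+r^{-2}+a_1+\beta v_*^2-3u_*^2)|u_*'|=2\beta u_*v_*|v_*'|\ge0.
$$
The strong maximum principle gives $|u_*'|>0$ for $r>0$, and likewise $|v_*'|>0$. Both profiles decay, so both derivatives are negative. Then (5) is strictly negative, a contradiction.

Hence exactly one component survives. Its coefficient $a_j$ is positive, because nonnegative superharmonic functions on $\mathbb R^2$ are constant. By (F1) it is a rescaled $Q$. The other component has maximum $o(A)$, so its coefficient is zero. Since $a_1\ge a_2$, the surviving component is $u$.

This proves $U\to Q$ and $m+\|v\|_\infty^2=o(|\mu_1|)$. Outside a fixed ball $\Delta U\ge U/2$, which gives the decay of $U$ by comparison. Integrating the radial equation gives the bound on $U'$.

Suppose finally that $A_2=\|v\|_\infty$ satisfies $A_2^2/m\to\infty$. Rescale $v$ by $A_2$ as above. The rescaled potential $\beta u^2$ tends to zero locally uniformly away from the origin, because $A_2^2=o(|\mu_1|)$. By (4) the limit is nonzero. It is a bounded nonnegative solution of $-\Delta f=f^3$ on $\mathbb R^2\setminus\{0\}$. The singularity is removable, so $f$ is superharmonic on the plane, hence constant, hence zero. This is a contradiction. ∎

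Until Sec. IV D we consider a sequence as in Lemma 2. Replace $(u,v)(x)$ by $m^{-1/2}(u,v)(m^{-1/2}x)$, which preserves $N_j$ and the sign of $H$. With $\tau=m^{-2}$ and $\omega=-\mu_2/m$, the equations become
$$
\begin{aligned}&-\Delta u+(\tau r^2+k^2+\beta v^2-u^2)u=0,\\&-\Delta v+(\beta u^2+h)v=0,\qquad h=\tau r^2+\omega-v^2.\end{aligned}\tag{6}
$$
The operator $\mathcal H$ is rescaled accordingly. Now $u(r)=kU(kr)$, $v\le C$, and $\omega$ is bounded. We may assume $\tau\to\tau_*\in[0,1]$ and $\omega\to\omega_*$. Either $\tau=1$ or $\omega=1$, so (4) gives a fixed $R_0\ge1$ with $h\ge1/2$ for $r\ge R_0$.

### B. The hole in the outer component

Let $w$ be the regular radial solution of $\Delta w=\beta u^2w$ with $w(1)=1$. It is positive and increasing, and $rw'$ increases to a limit $\varepsilon$. Write $\ell(r)=1+|\ln r|$.

**Lemma 3.** *We have*
$$
\varepsilon^{-1}=\ln(k/a)+o(1),\tag{7}
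$$
*and*
$$
\begin{gathered}0\le rw'\le\varepsilon,\qquad|w-1|\le\varepsilon|\ln r|,\qquad c\varepsilon\le w\le C\varepsilon(1+kr),\\ w^{-1}\le C\ell,\qquad|rw'-\varepsilon|+r^2u^2w\le C\varepsilon e^{-kr/2}\le C\varepsilon^2\ell.\end{gathered}\tag{8}
$$

*Proof.* The function $W(y)=w(y/k)/w(0)$ solves
$$
W(y)=1+\beta\int_0^ys\ln(y/s)\,U^2W\,ds.
$$
Gronwall's inequality gives $1\le W\le C(1+\ln(1+y))$, and $W\to W_0$ locally uniformly, where $W_0(0)=1$. Thus $yW'$ increases to $\alpha_k=\beta\int_0^\infty sU^2W\,ds$, which has a positive limit, and $\alpha_k-yW'\le Ce^{-y/2}$.

We have $w(0)=1/W(k)$ and $\varepsilon=\alpha_k/W(k)$. By dominated convergence, $W(k)/\alpha_k-\ln k\to-\ln a$. This proves (7), the first line of (8), and the exponential bound.

To see that $e^{-kr/2}\le C\varepsilon\ell$, treat $r\le k^{-1/2}$ and $r\ge k^{-1/2}$ separately. For $w^{-1}\le C\ell$, use $w\ge1/2$ where $\varepsilon|\ln r|\le1/2$, and $w\ge c\varepsilon$ elsewhere. ∎

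Write $v=wg$ and $b=g(0)$. The envelope $g$ satisfies
$$
(rw^2g')'=rw^2hg.\tag{9}
$$

**Lemma 4.** *We have $b\le C$ and*
$$
g\le Cb\,e^{-r/2},\qquad|g'|\le Cb\,r\,e^{-r/3}.\tag{10}
$$
*Along a subsequence, $b\to b_*$ and $g/b\to G>0$, locally uniformly and with pointwise convergence of the derivative. The limit solves*
$$
-\Delta G+(\tau_*r^2+\omega_*-b_*^2G^2)G=0.
$$
*If $\tau_*=0$, then $b_*G=Q$. If $\tau_*>0$, then either $b_*G$ is a rescaled $V_\mu$, or $b_*=0$ and $G$ is the oscillator ground state.*

*Proof.* Since $w$ increases, (9) gives $|g'(r)|\le r^{-1}\int_0^rs|h|g\,ds$. Gronwall's inequality proves (10) on bounded intervals. It also gives $g\ge b/2$ on a fixed interval $[0,r_0]$. As $w(r_0)\to1$ and $v\le C$, we get $b\le C$.

For $r\ge R_0$ we have $\Delta v\ge v/2$, so $g\le v\le Cb\,e^{-r/2}$. Integrating (9) from infinity bounds $g'$. Dominated convergence in the integrated form of (9) gives the limit equation, and (F1), (F2) identify its positive decaying solutions. ∎

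In particular $N_2=b^2(\int G^2+o(1))$. The estimates below keep track of $b$, so they remain valid when the outer component is arbitrarily weak. By (8) and (10),
$$
\eta:=\frac1{N_2}\int rww'g^2=\varepsilon+O(\varepsilon^2).\tag{11}
$$

### C. Numbers of atoms

Put $M=\int r^2Q^2$ and $t=K/2=2\pi D/N_{\rm cr}$.

**Lemma 5.** *Along the sequence, eventually $0<N_{\rm cr}-N_1\le Ck^{-2}$. If $\tau_*=0$, then*
$$
|g-Q|\le C(\tau+\varepsilon)e^{-r/4},\qquad|g'-Q'|\le C(\tau+\varepsilon)\,r\ell,\tag{12}
$$
$$
N_2=N_{\rm cr}-\tau M+2\pi Q_0^2\varepsilon+O\big((\tau+\varepsilon)^2\big).\tag{13}
$$
*If in addition $\tau/\varepsilon\to t$, then $(g-Q)/\varepsilon$ and its derivative converge pointwise to $q$ and $q'$, where $q$ is the unique decaying regular radial solution of*
$$
\mathcal H_Qq=-tr^2Q+2Q^3\ln r+2Q'/r.\tag{14}
$$

*Proof.* The core solves $-\Delta U+U-U^3=-PU$, with $P(y)=\tau k^{-4}y^2+\beta k^{-2}v(y/k)^2$. By (8), $\|PU\|_2\le C\zeta$, where $\zeta=\tau k^{-4}+\varepsilon^2b^2k^{-2}$. The equation gives $U\to Q$ in $H^2$. Since $\mathcal H_Q$ is invertible on radial functions, $\|U-Q\|_{H^2}\le C\zeta$.

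Pair the equation for $U-Q$ with $\Lambda Q$. This gives
$$
N_1-N_{\rm cr}=\int PQ\Lambda Q+O(\zeta^2)=-\tfrac12\int Q^2\,yP'+O(\zeta^2).
$$
Here
$$
yP'=2\tau k^{-4}y^2+2\beta k^{-2}(rww'g^2+rw^2gg'),\qquad r=y/k.
$$
The term $rww'g^2$ is nonnegative, and it is at least $c\varepsilon^2b^2$ for $1\le y\le2$. The last term is $O(\varepsilon^2b^2k^{-2}(1+y)^4)$. Hence $c\zeta\le N_{\rm cr}-N_1\le C\zeta$.

Now let $\tau_*=0$, so that $\omega=1$. The difference $d=g-Q$ solves
$$
-\frac{(rw^2d')'}{rw^2}+\left[1+\tau r^2-w^2(g^2+gQ+Q^2)\right]d=f,
$$
$$
f=-\tau r^2Q+(w^2-1)Q^3+2\frac{w'}wQ'.
$$
By (8), $|f|\le C(\tau+\varepsilon)\ell e^{-r/2}$. Beyond a fixed radius $R_1$ the bracket is at least $1/2$. Since $w'\ge0$, a multiple of $e^{-r/4}$ is a barrier there. Thus
$$
|d|\le C(d_0+\tau+\varepsilon)e^{-r/4},\qquad d_0=\max_{[0,R_1]}|d|.
$$
Integrating the equation from the origin gives $|d'|\le C(d_0+\tau+\varepsilon)r\ell$.

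If $d_0/(\tau+\varepsilon)\to\infty$, then $d/d_0$ converges to a nonzero radial element of the kernel of $\mathcal H_Q$. This is impossible, so (12) holds. When $\tau/\varepsilon\to t$, the ratio $f/\varepsilon$ converges to the right side of (14). The same compactness argument then gives $d/\varepsilon\to q$.

Finally, $\xi=v-Q$ obeys $|\xi|\le C(\tau+\varepsilon)\ell e^{-r/5}$ and
$$
\mathcal H_Q\xi=-(\tau r^2+\beta u^2)v+3Q\xi^2+\xi^3.
$$
Pair this with $\Lambda Q$. We have $\int r^2Q\Lambda Q=-M$ and
$$
\int\beta u^2v\,\Lambda Q=\int(\Delta w)\,g\Lambda Q=2\pi\varepsilon\left(bQ_0+O(k^{-2})\right).
$$
Since $N_2-N_{\rm cr}=2\int Q\xi+\int\xi^2$, this proves (13). ∎

## IV. Stability analysis

### A. Separation of the soft modes

Let $\mathcal Y\subset T$ consist of all $Y=(\phi,\psi)$ with
$$
\phi\perp u,\ x_1u,\ x_2u,\ r^2u,\qquad\psi\perp v,\ x_1v,\ x_2v,\ r^2v.
$$
Use the norm $\|Y\|^2=\|\phi\|_u^2+\|\psi\|_v^2$, where
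$$
\|\phi\|_u^2=\int|\nabla\phi|^2+(k^2+\tau r^2)\phi^2,\qquad\|\psi\|_v^2=\int|\nabla\psi|^2+(1+\tau r^2+\beta u^2)\psi^2.
$$

**Lemma 6.** *Eventually $H(Y)\ge c\|Y\|^2$ on $\mathcal Y$.*

*Proof.* Since $v\le C$, the off-diagonal term is at most $Ck^{-1}\|\phi\|_u\|\psi\|_v$. It therefore suffices to treat the diagonal blocks.

The second block equals $\|\psi\|_v^2-\int(1-\omega+3v^2)\psi^2$. Suppose it has nonpositive upper limit along a sequence with $\|\psi\|_v=1$, and let $\psi_*$ be a weak $H^1$ limit. The subtracted integral passes to the limit. Indeed, $v^2\to b_*^2G^2$ in $L^2$, and either $\omega=1$ or the trap gives compactness in $L^2$. Hence $\psi_*\ne0$.

Dropping $\beta u^2\ge0$ and using lower semicontinuity, we find that the form of $-\Delta+\tau_*r^2+\omega_*-3b_*^2G^2$ is nonpositive at $\psi_*$. Also $\psi_*\perp G,x_iG,r^2G$.

For $\tau_*>0$ this contradicts (F2), or the spectral gap of the oscillator when $b_*=0$. For $\tau_*=0$, (F1) places $\psi_*$ in ${\rm span}\{\Lambda Q,\partial_iQ\}$. The orthogonality conditions then force $\psi_*=0$, again a contradiction.

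For the first block, drop $\beta v^2\ge0$, rescale by $k$, and repeat the argument with limit operator $\mathcal H_Q$. ∎

The form $H$ is diagonal in the azimuthal index $L$. All sectors with $L\ge2$ lie in $\mathcal Y$ and are therefore positive. It remains to treat $L=1$ and $L=0$.

### B. Dipole perturbations ($L=1$)

It suffices to consider the $\cos\theta$ sector. Put $p=-g'$ and
$$
X_0=-(u',v')\cos\theta,\qquad X_1=(0,wp)\cos\theta.
$$
The first vector translates the whole pair. The second translates the envelope and leaves the hole in place. Differentiating (6) and (9) gives the exact identities
$$
\mathcal HX_0=2\tau r\,(u,v)\cos\theta,\qquad\mathcal HX_1=(2\beta uvwp,\ 2\tau rv+R)\cos\theta,
$$
where
$$
rR=\frac{2p}r\left[\beta r^2u^2w-rw'-\frac{(rw')^2}w\right]-2(rw')w^2g^3.\tag{15}
$$
By (8) and (10),
$$
rR=-2\varepsilon\left(p/r+g^3\right)+O\big(\varepsilon^2b\,\ell e^{-r/4}\big).\tag{16}
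$$

Integration by parts gives $\widetilde N:=\int rw^2gp=(1+\eta)N_2$. It follows that $X_0$ and $X_1$ span a complement of $\mathcal Y$ in this sector, and
$$
H(X_0)=\tau(N_1+N_2),\qquad H(X_0,X_1)=\tau\widetilde N,\qquad H(X_1)=\tau\widetilde N+I,
$$
with $I=\pi\int_0^\infty rR\,wp\,dr$.

For $Y\in\mathcal Y$ in this sector, $H(X_0,Y)=0$. The inequality $\|\psi/r\|_2\le\|\nabla\psi\|_2$, together with (16) and $\|uvwp\|_2\le C\varepsilon^2b^2/k$, gives $|H(X_1,Y)|\le C\varepsilon b\|Y\|$. By Lemma 6,
$$
0\le J:=\max_Y\,[\,2H(X_1,Y)-H(Y)\,]\le C\varepsilon^2b^2.
$$
Minimizing $H(X_1+\alpha X_0+Y)$ over $\alpha$ and $Y$ yields
$$
S=\tau\,\frac{\widetilde N(N_1+N_2-\widetilde N)}{N_1+N_2}+I-J.\tag{17}
$$
The dipole sector is positive if $S>0$ and contains a negative direction if $S<0$.

Define $\Gamma=\ln\big(|\mu_1|/\Phi(\mu_2)\big)$.

**Lemma 7.** *If $\tau_*>0$, then eventually $S>0$. If $\tau_*=0$, then*
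$$
S=\tfrac12N_{\rm cr}\tau-\pi D\varepsilon+O\big((\tau+\varepsilon)^2\big).\tag{18}
$$
*If moreover $\Gamma$ is bounded away from zero, then $S$ eventually has the sign of $\Gamma$.*

*Proof.* For $\tau_*>0$, the first term of (17) is at least $cb^2$, while $I-J=O(\varepsilon b^2)$.

Let $\tau_*=0$. By (11) and Lemma 5, the first term of (17) equals
$$
\tau\left[\tfrac12N_{\rm cr}+\tfrac14(N_2-N_{\rm cr})+O\big((\tau+\varepsilon)^2\big)\right].\tag{19}
$$
By (16),
$$
I=-2\pi\varepsilon\int_0^\infty(p^2/r+g^3p)\,dr+O(\varepsilon^2).
$$
Here $\int_0^\infty g^3p\,dr=b^4/4$. Multiplying the equation for $Q$ by $Q'$ gives $\int_0^\infty Q'^2r^{-1}dr=Q_0^4/4-Q_0^2/2$. With (12), we obtain $I=-\pi D\varepsilon+O(\varepsilon(\tau+\varepsilon))$, which proves (18).

By (3) and (7),
$$
\Gamma=\frac2\varepsilon-\frac K\tau-\ln C_0+o(1).\tag{20}
$$
If $\tau/\varepsilon$ tends to a limit in $[0,\infty]$ other than $t=K/2$, then (18) and (20) show that $S$ and $\Gamma$ both have the sign of $\tau/\varepsilon-t$.

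It remains to consider $\tau/\varepsilon\to t$, where the next order is needed. For each fixed $r>0$, Lemma 3 gives
$$
w=1+\varepsilon\ln r+o(\varepsilon),\qquad rw'=\varepsilon+o(\varepsilon^2),\qquad r^2u^2w=o(\varepsilon^2).
$$
Insert these expansions and $g=Q+\varepsilon q+o(\varepsilon)$ into (15) and the definition of $I$. The bounds (8), (10) and (12) justify dominated convergence. The result is $I=-\pi D\varepsilon+I_2\varepsilon^2+o(\varepsilon^2)$, with
$$
I_2=-2\pi\left\{Q_0^3q(0)+\int_0^\infty\left[\frac{2Q'q'+(1+\ln r)Q'^2}{r}-3Q^3Q'\ln r\right]dr\right\}.
$$

Next we claim that $J/\varepsilon^2\to J_2$, where
$$
J_2=\max_\psi\left\{4\int\frac{Q'/r-Q^3}{r}\,\psi\cos\theta-\langle\mathcal H_Q\psi,\psi\rangle\right\}.
$$
The maximum is over $H^1$ functions $\psi\perp x_1Q$ in the $\cos\theta$ sector. The component $\phi$ contributes only $o(\varepsilon^2)$ to $J$, because its source is $o(\varepsilon)$ and its coupling to $\psi$ is $O(1/k)$. Also $rR/\varepsilon\to2(Q'/r-Q^3)$ in $L^2$.

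For the upper bound, take a weak limit of the maximizers divided by $\varepsilon$, drop $\beta u^2+\tau r^2\ge0$, and use lower semicontinuity. For the lower bound, use test functions in $C_c^\infty(\mathbb R^2\setminus\{0\})$, which are dense in this sector. On their supports $\beta u^2+\tau r^2\to0$ uniformly. The constraint $\psi\perp x_1v$ is restored by adding an $o(1)$ multiple of one fixed such function. This proves the claim.

Combining these limits with (13) and (19) gives
$$
S=\tfrac12N_{\rm cr}\tau-\pi D\varepsilon+c_1\varepsilon^2+o(\varepsilon^2),\qquad c_1=\tfrac t4\left(2\pi Q_0^2-tM\right)+I_2-J_2.\tag{21}
$$
The number $c_1$ depends only on $Q$. We now fix the constant in (3):
$$
C_0=\exp\left(-\frac{2c_1}{\pi D}\right).\tag{22}
$$
Then (20) and (21) give $S=\frac14N_{\rm cr}\tau\varepsilon\,(\Gamma+o(1))$. ∎

### C. Radially symmetric perturbations ($L=0$)

**Lemma 8.** *If $\varepsilon^2/\tau\to0$, then eventually $H$ is positive on the radial part of $T$.*

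*Proof.* Put $z=rw'-\eta w$. By (8) and (11), $|z|\le C\varepsilon^2\ell$. Split the dilation of the pair as $(\Lambda u,\Lambda v)=Z_1+Z_2$, where
$$
Z_1=(\Lambda u,\ gz),\qquad Z_2=(0,\chi),\qquad\chi=w\Lambda g+\eta v.
$$
The choice of $\eta$ puts both vectors in $T$. They span a complement of $\mathcal Y$ in the radial sector, because $\int r^2u\Lambda u=-\int r^2u^2\ne0$ and
$$
\int r^2v\chi=-b^2\left(\int r^2G^2+o(1)\right)\ne0.
$$

Scaling in (6) gives
$$
\mathcal H(Z_1+Z_2)=-\big((2k^2+4\tau r^2)u,\ (2\omega+4\tau r^2)v\big).
$$
Using $(-\Delta+\beta u^2)z=-2\beta wu\Lambda u$ and (9), we find
$$
\mathcal HZ_1=\big(-(2k^2+4\tau r^2)u-F_1,\ F_2\big),\qquad\mathcal HZ_2=\big(F_1,\ -(2\omega+4\tau r^2)v-F_2\big),
$$
where
$$
F_1=2\beta uv\chi,\qquad F_2=-\frac{2g'}r\left[\beta r^2u^2w-\frac{(rw')^2}w\right]-2v^2gz.
$$
By (8) and (10), $\|F_1\|_2+\|F_2\|_2+\|gz\|_2\le C\varepsilon^2b$. Consequently, for $Y\in\mathcal Y$,
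$$
|H(Z_i,Y)|\le C\varepsilon^2b\|Y\|,\qquad|H(Z_1,Z_2)|\le C\varepsilon^2b^2,
$$
$$
H(Z_2)=4\tau b^2\left(\int r^2G^2+o(1)\right)+O(\varepsilon^2b^2).
$$

The remaining entry is
$$
H(Z_1)=4\tau\int r^2u^2-\int F_1\Lambda u+O(\varepsilon^4b^2).
$$
By (10), $v\chi=b^2w^2(1+\eta+O(r^2))$. The $O(r^2)$ term contributes $O(\varepsilon^2b^2k^{-2})$ to the integral. The leading term can be evaluated exactly:
$$
-2\beta\int w^2u\Lambda u=2\int(\beta u^2w)\,rw'=4\pi\int_0^\infty(rw')'\,rw'\,dr=2\pi\varepsilon^2.
$$
Hence $H(Z_1)\ge2\pi\varepsilon^2b^2(1-o(1))$.

Expand $H(\alpha Z_1+\gamma Z_2+Y)$ in the variables $\varepsilon b\alpha$, $\sqrt\tau\,b\gamma$ and $\|Y\|$. The diagonal coefficients are bounded below by a positive constant. The off-diagonal coefficients are $O(\varepsilon/\sqrt\tau)$, which tends to zero. ∎

We also record that $H$ is eventually negative definite on ${\rm span}\{(u,0),(0,v)\}$. Indeed,
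$$
H(\alpha u,\gamma v)=-2\alpha^2\int u^4-2\gamma^2\int v^4+4\beta\alpha\gamma\int u^2v^2,\tag{23}
$$
while $\int u^4\ge ck^2$, $\int v^4\ge cb^4$ and $\int u^2v^2\le Cb^2$.

### D. The stability region

We now prove the Theorem. By Lemma 1 there is no stable pair for $\mu_2>\bar\mu$. The same trial function as in that lemma gives $\mu_b<\bar\mu$, so the Theorem holds in this range. We may therefore assume that $\mu_1$ is large and negative. Any sequence of stable pairs with $\mu_1\to-\infty$ satisfies the hypothesis of Lemma 2. If a statement about stable pairs failed for every $B$, it would fail along such a sequence.

**Part 2.** If $-\mu_1\le(1-\delta)\Phi(\mu_2)$ along the sequence, then $m\to\infty$, so $\tau_*=0$. Lemma 7 gives $S<0$, which contradicts stability.

**Part 3.** Lemma 5 gives $N_1<N_{\rm cr}$. If $\tau_*>0$, Lemma 4 and (F2) give $\lim N_2<N_{\rm cr}$.

If $\tau_*=0$, then $S\ge0$ and (18) give $\liminf\tau/\varepsilon\ge t$. By (13),
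$$
N_{\rm cr}-N_2\ge\tau\left(M-\frac{N_{\rm cr}}{Q_0^2-1}+o(1)\right).
$$
The uncertainty inequality and (F1) give $M\ge N_{\rm cr}$. The identity $\int Q^4=2\int Q^2$ gives $Q_0^2>2$. Hence the right side is eventually positive.

**Part 1.** Suppose $-\mu_1\ge(1+\delta)\Phi(\mu_2)$. Lemma 7 gives $S>0$, and $\tau/\varepsilon$ is bounded below, so Lemma 8 applies. Thus, for sufficiently negative $\mu_1$, every stable pair in this region has $H>0$ on $T\setminus\{0\}$. It is therefore orbitally stable.

By (23), $\mathcal H$ has exactly two negative eigenvalues and is invertible. The $H$-orthogonal complement of $T$ is $\mathcal H^{-1}{\rm span}\{(u,0),(0,v)\}$, and $H$ must be negative definite on it. In particular,
$$
\langle\mathcal H^{-1}(0,v),(0,v)\rangle<0.\tag{24}
$$

It remains to count the stable pairs. Return to the variables of (2) and fix such a $\mu_1$. The admissible values of $\mu_2$ form a half-line containing $[-1,\infty)$. Let $n(\mu_2)$ be the number of stable pairs.

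*Local continuation.* By the implicit function theorem, each stable pair continues uniquely in $\mu_2$. The continued components stay positive, because they are eigenfunctions for simple lowest eigenvalues. Strict positivity of $H$ on $T$ also persists.

*Compactness.* For bounded $\mu_2$, stable pairs are bounded in $L^\infty$ by Lemma 2. By Lemma 1, (2) and (4), they are precompact in $\Sigma^2$ and in the uniform norm. Any limit has $u\ne0$, since $\|u\|_\infty^2\ge-\mu_1$. It is either a stable pair or has $v=0$. In the second case $u=V_{\mu_1}$, and continuity of the lowest eigenvalue gives $\mu_2=\mu_b$. Hence $n$ is finite and locally constant away from $\mu_b$.

*The bifurcation point.* At $(V_{\mu_1},0,\mu_b)$ the radial linearization has the simple kernel $(0,v_b)$, where $v_b>0$. By the Crandall-Rabinowitz theorem [14], the nearby pairs form one curve
$$
v(s)=s(v_b+o(1)),\qquad\mu_2=\mu_2(s),\qquad s>0.
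$$
At $s=0$ the form $H$ is block diagonal and is positive on $\{\phi\perp V_{\mu_1},\ \psi\perp v_b\}$. These pairs are therefore stable for small $s$, and (24) applies to them. Differentiating (2) along the curve gives
$$
0<\frac{dN_2}{ds}=2\mu_2'(s)\,\langle\mathcal H^{-1}(0,v),(0,v)\rangle,
$$
so $\mu_2'(s)<0$.

Thus $n$ is constant on $[\mu_b,\infty)$ and is larger by exactly one below $\mu_b$. Since $n=0$ for $\mu_2>\bar\mu$, Part 1 follows. ∎

## V. Summary and conclusions

For every repulsive coupling, the stability region of radial nodeless pairs consists, far from the origin, of two tongues exchanged by $\mu_1\leftrightarrow\mu_2$. In the half-plane $\mu_1\le\mu_2$, one edge is the curve $\mu_2=\mu_b(\mu_1)$ on which the outer component disappears. Lemma 4 shows that $\mu_b\to2$. The other edge is
$$
|\mu_1|=(1+o(1))\,C_0\,a(\sigma)^2\,|\mu_2|\,e^{K\mu_2^2}.
$$
There the stability is lost through the $L=1$ mode, while the other sectors remain positive. The strength of the repulsion enters only through the scattering length in the prefactor.

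The dipole mechanism and the instability of overcritical pairs, both observed in Ref. [2], are thereby proved outside a bounded set. The single threshold seen there does not describe the whole line of fixed $\mu_2$. Fix a sufficiently negative $\mu_2$, decrease $\mu_1$, and apply the Theorem in both half-planes:

- A stable pair exists for $-(1-\delta)\sqrt{K^{-1}\ln|\mu_2|}\le\mu_1\le2$.
- No pair is stable for $-(1-\delta)\Phi(\mu_2)\le\mu_1\le-(1+\delta)\sqrt{K^{-1}\ln|\mu_2|}$.
- A stable pair exists again for every $\mu_1\le-(1+\delta)\Phi(\mu_2)$.

By Lemma 5, stable concentric pairs exist with both $N_1$ and $N_2$ arbitrarily close to $N_{\rm cr}$, however strong the repulsion is.

The result is asymptotic. The constant $B$ is not estimated, and $C_0$ is defined by (22) but not evaluated. The bounded central part of the diagram, and stationary states without radial symmetry, are not classified here. For large $|\mu_2|$ the exponential edge lies at densities where Eq. (1) should be regarded as a mathematical model.

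## References

[1] *Bright vector solitons in cross-defocusing nonlinear media*, arXiv:1003.2776.

[2] A. I. Yakimenko, K. O. Shchebetovska, S. I. Vilchinskii and M. Weyrauch, *Stable bright solitons in two-component Bose-Einstein condensates*, arXiv:1112.6006.

[3] B. Noris, H. Tavares and G. Verzini, *Stable solitary waves with prescribed $L^2$-mass for the cubic Schrödinger system with trapping potentials*, arXiv:1405.5549.

[4] Y. Guo, X. Zeng and H.-S. Zhou, *Blow-up behavior of ground states for a nonlinear Schrödinger system with attractive and repulsive interactions*, arXiv:1710.01096.

[5] M. Bai, *Strict mass monotonicity for the two-dimensional Gross-Pitaevskii equation with harmonic and quartic traps*, arXiv:2612.26125, Theorem 1.1, Propositions 2.2 and 3.1, and Eq. (4.1).

[6] J. Hersch, C. R. Acad. Sci. Paris A **270**, 1645 (1970).

[7] E. H. Lieb and J. Yngvason, J. Stat. Phys. **103**, 509 (2001).

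[8] W. Kohn, Phys. Rev. **123**, 1242 (1961); L. P. Pitaevskii and A. Rosch, Phys. Rev. A **55**, R853 (1997).

[9] N. G. Vakhitov and A. A. Kolokolov, Radiophys. Quantum Electron. **16**, 783 (1973).

[10] M. Grillakis, J. Shatah and W. Strauss, J. Funct. Anal. **94**, 308 (1990).

[11] M. K. Kwong, Arch. Ration. Mech. Anal. **105**, 243 (1989).

[12] M. I. Weinstein, SIAM J. Math. Anal. **16**, 472 (1985).

[13] M. Hirose and M. Ohta, Funkcial. Ekvac. **50**, 67 (2007).

[14] M. G. Crandall and P. H. Rabinowitz, J. Funct. Anal. **8**, 321 (1971).
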